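\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\VV{\mathcal V}
\def\gL{\mathrel{\mathscr L}}
\def\gR{\mathrel{\mathscr R}}
\def\op{^{\mathrm{op}}}
\def\ov{\overline}
\DeclareMathOperator{\Dom}{Dom}

\title{Zigzags, dominions and closed varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variety of semigroups is closed if every subsemigroup of every member is its own
dominion. We determine all the closed varieties, in terms of identities and an explicit
list of forbidden finite semigroups. In particular, a variety of bands is closed exactly
when its monoids are regular bands.
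\end{abstract}

\section*{Introduction}

A semigroup homomorphism defined on the additive integers is determined by what it does
to the positive integers, even though these are far from generating the rest. Isbell
\cite{Isbell} introduced the \emph{dominion} of a subsemigroup $U$ in a semigroup $S$
to measure this effect. It consists of the elements at which any two homomorphisms on
$S$ must agree once they agree on $U$. When the dominion is just $U$, one says that $U$
is \emph{closed} in $S$.

Inverse semigroups are closed wherever they are found \cite{HowieIsbell}. This is a rare
property: Higgins \cite{Higgins} showed that a variety consists of such
\emph{absolutely closed} semigroups only if it consists of semilattices of groups, of
left groups, or of right groups. There are many more examples if the containing semigroup
is also required to lie in the variety. Call a variety \emph{closed} if every subsemigroup
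of each member $S$ is closed in $S$. Which varieties are closed?

The question goes back to the work of Scheiblich \cite{Scheiblich}, who showed that the
normal bands form a closed variety while the variety of all bands does not. Progress since
then has been made one variety at a time. The quasinormal, seminormal and regular bands
have been treated, as have various families given by particular identities: see
\cite{AAA,ANS,AS,AK} and the references there. As far as we know, no classification has
been available, even for bands.

We give one here for all varieties of semigroups (Theorem \ref{main}). Every closed variety
satisfies an identity $xyz=xy^{n+1}z$, and those that do so are closed precisely when they
belong to one of four families. The answer for bands is particularly simple: there is a
largest closed variety, consisting of the bands whose local submonoids are regular bands.
In the presence of groups there are further obstructions, namely a semigroup of $4\times4$
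matrices for each prime, and its dual.

The theorem is stated in \S\ref{s:basics}, and the two main kinds of obstruction appear in
\S\ref{s:examples}. Necessity is proved in \S\S\ref{s:identity}--\ref{s:necessity}. In
\S\ref{s:forbidden} we turn the absence of the obstructions into structural information,
and in \S\ref{s:sufficiency} we use this to prove sufficiency. The main tool there is a
confluent rewriting system for tensor products over a completely regular semigroup. Some
consequences, including the one for bands, are collected in \S\ref{s:complements}.

\section{Dominions and closed varieties}\label{s:basics}

Our reference for semigroups is \cite{Howie}. We write $S^1$ for $S$ with an identity
adjoined and $S\op$ for the dual of $S$. Transformations act on the right.

\begin{definition}
Let $U$ be a subsemigroup of $S$. The \emph{dominion} $\Dom(U,S)$ is the set of $d\in S$
such that any two homomorphisms from $S$ to a semigroup that agree on $U$ also agree at $d$.
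A variety $\VV$ of semigroups is \emph{closed} if $\Dom(U,S)=U$ for all $S\in\VV$ and all
subsemigroups $U$ of $S$.
\end{definition}

A variety is closed if and only if its dual is. Isbell's zigzag theorem
(\cite{Isbell}, \cite[\S8.3]{Howie}) says that $d\in\Dom(U,S)$ if and only if either
$d\in U$, or there are $u_0,\ldots,u_{2m}\in U$ and $x_1,\ldots,x_m,y_1,\ldots,y_m\in S$,
with $m\geq1$, such that
\begin{equation}\label{zigzag}
\begin{gathered}
d=u_0y_1,\qquad u_0=x_1u_1,\qquad u_{2m-1}y_m=u_{2m},\\
u_{2i-1}y_i=u_{2i}y_{i+1},\qquad x_iu_{2i}=x_{i+1}u_{2i+1}\qquad(1\leq i<m).
\end{gathered}
\end{equation}
This is a \emph{zigzag} of length $m$ over $U$ with value $d$. Note that
$d=x_iu_{2i-1}y_i=x_iu_{2i}y_{i+1}=x_mu_{2m}$.

Let $L$ be the two-element left zero semigroup with an identity adjoined. The finite band
$B$, and the finite semigroups $Q_p$ for $p$ prime, are defined in \S\ref{s:examples}.

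\begin{theorem}\label{main}
A variety $\VV$ of semigroups is closed if and only if, for some $n\geq1$, it satisfies
\begin{equation}\label{En}
x^{2n}=x^n\qquad\text{and}\qquad xyz=xy^{n+1}z,
\end{equation}
and at least one of the following holds:
\begin{description}
\item[(C1).] $\VV$ satisfies $xy^nz^nt=xz^ny^nt$;
\item[(C2).] $\VV$ satisfies $x^ny=(x^ny)^{n+1}$, and $L\notin\VV$;
\item[(C3).] $\VV$ satisfies $yx^n=(yx^n)^{n+1}$, and $L\op\notin\VV$;
\item[(C4).] $\VV$ satisfies $xyz=(xyz)^{n+1}$, and contains none of
$B$, $B\op$, $Q_p$, $Q_p\op$ $(p$ prime$)$.
\end{description}
\end{theorem}

Two words, possibly empty, \emph{have the same first occurrences} if they involve the same
letters, and these make their first appearances in the same order. This happens exactly
when the words agree under every substitution into $L$.

We also need some standard facts from \cite[Chapters 3--4]{Howie}. A semigroup $C$ is
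\emph{completely regular} if it is a union of groups. It is then a semilattice of completely
simple semigroups, its \emph{components}, and these are its $\mathscr J$-classes. If the
component of $s$ is above or equal to that of $c$, then
\begin{equation}\label{green}
sc\gL c\qquad\text{and}\qquad cs\gR c.
\end{equation}
If all the components are groups then the idempotents commute. Otherwise there are two
distinct idempotents that are $\mathscr L$- or $\mathscr R$-related. In any semigroup,
idempotents $e,f$ satisfy $e\gL f$ if and only if $ef=e$ and $fe=f$.

Suppose that $S$ satisfies (\ref{En}). Write $\bar s=s^{n+1}$, and let
$C=C(S)=\{s\in S\,|\,\bar s=s\}$ be the union of the subgroups of $S$. In any product, a
factor that is neither first nor last can be replaced by its bar. We will do this, and
undo it, without comment.

\begin{lemma}\label{basic}
If $S$ satisfies \emph{(\ref{En})} then $C$ is a completely regular subsemigroup. The map
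$\sigma$ sending $s$ to the component of $\bar s$ is a homomorphism from $S$ to the
semilattice of components of $C$.
\end{lemma}

\begin{proof}
For all $s,t\in S$ we have
$$
\bar s\,\bar t=s^n(st)t^n=s^n\,\ov{st}\,t^n
\qquad\text{and}\qquad
\ov{st}=(st)^nst(st)^n=(st)^n\,\bar s\,\bar t\,(st)^n.
$$
If $s,t\in C$ the first gives $st=\ov{st}$, so $C$ is a subsemigroup. In general the two
together show that $\bar s\,\bar t$ and $\ov{st}$ are $\mathscr J$-related in $C$.
\end{proof}

For $s,t\in C$ we have $s\in S^1t$ if and only if $s=st^n$. Thus $\mathscr L$, and dually
$\mathscr R$, is the same relation on $C$ whether computed in $C$ or in $S$.

\section{Two examples}\label{s:examples}

Once (\ref{En}) holds, all our obstructions come from a single zigzag of length two. Let
$\Sigma=\{\alpha,\beta,e,f,g\}$ be an alphabet, and call a word \emph{plain} if it is a
non-empty product of the words $\alpha e$, $e$, $f$, $g$ and $g\beta$.

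\begin{lemma}\label{test}
Let $\VV$ be a variety and $\theta$ a function on $\Sigma^+$ such that
\begin{description}
\item[(T1).] $\theta(W)=\theta(W')$ whenever $\VV$ satisfies $W=W'$;
\item[(T2).] $\theta$ is unchanged when a factor $\alpha fg$ is replaced by $\alpha f$, or a
factor $ef\beta$ by $f\beta$;
\item[(T3).] $\theta(\alpha f\beta)\neq\theta(W)$ for all plain $W$.
\end{description}
Then $\VV$ is not closed.
\end{lemma}

\begin{proof}
Identify $W$ and $W'$ when $\theta(lWr)=\theta(lW'r)$ for all $l,r\in\Sigma^*$. This is a
congruence, and the quotient $S$ lies in $\VV$ by (T1). Let $U\subset S$ be the image of the
plain words. By (T2),
$$
(u_0,\ldots,u_4)=(\alpha e,e,f,g,g\beta),\quad (x_1,x_2)=(\alpha,\alpha f),\quad
(y_1,y_2)=(f\beta,\beta)
$$
is a zigzag over $U$ with value $\alpha f\beta$. By (T3) this value is not in $U$.
\end{proof}

\subsection{The band $B$}\label{s:B}

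Let $B$ be the semigroup generated by the following transformations of $\{0,\ldots,5\}$:
$$
\begin{array}{c|cccccc}
&0&1&2&3&4&5\\\hline
\alpha&1&1&1&1&1&1\\
e&0&3&2&3&4&5\\
f&0&2&2&4&4&5\\
g&0&0&2&0&0&5\\
\beta&0&0&5&0&5&5
\end{array}
$$
Each of $e,f,g,\beta$ is idempotent, with image invariant under all four. In a word in these
letters we may therefore delete every occurrence of a letter after its first. It follows
that $T=\langle e,f,g,\beta\rangle$ satisfies every identity whose sides have the same first
occurrences. The other elements of $B$ are constant maps, so $B$ is a band.

From the table, $\alpha fg=\alpha f$ and $ef\beta=f\beta$. Every plain word leaves
$\{0,3,4\}$ invariant, whereas $\alpha f\beta$ is the constant map with value $5$. Taking
$\theta(W)$ to be the value of $W$ in $B$, Lemma \ref{test} gives:

\begin{proposition}\label{propB}
No closed variety contains $B$.
\end{proposition}

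\subsection{The matrix semigroups $Q_p$}\label{s:Q}

For $W\in\Sigma^+$, let $\kappa(W)$ be the number of occurrences in $W$ of factors
$\alpha w\beta$, where $w\in\{e,f,g\}^*$ either begins with $f$ or does not involve $g$.

The function $\kappa$ satisfies (T2). Indeed, the first replacement in (T2) can only affect a
$w$ that begins with $f$ both before and after. The second changes $w_0ef$ to $w_0f$. These
words are both counted if $w_0$ is empty, and otherwise they have the same first letter and
the same number of $g$'s. Moreover $\kappa(\alpha f\beta)=1$. On the other hand $\kappa$
vanishes on plain words, where every $w$ that occurs begins with $e$ and ends with $g$.

We now find a finite semigroup that computes $\kappa$ modulo a prime $p$. Let $E_{ij}$
$(0\leq i,j\leq3)$ be the $4\times4$ matrix units over $\mathbb F_p$, and put
$O=E_{00}+E_{33}$. Let $Q_p$ be the multiplicative semigroup generated by
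$$
a=O+E_{01},\qquad r=O+E_{22},\qquad s=O+E_{12}+E_{22},\qquad b=O+E_{23}.
$$
For a word $W$ in $a,r,s,b$, let $\zeta(W)$ be the number of occurrences in $W$ of factors
$aswb$ with $w\in\{r,s\}^*$. Expanding the matrix product shows that the $(0,3)$ entry of
$W$ is $\zeta(W)$ modulo $p$.

\begin{proposition}\label{propQ}
No closed variety contains $Q_p$.
\end{proposition}

\begin{proof}
Let $W_1,W_2,W_3$ be obtained from $W\in\Sigma^+$ by substituting for
$(\alpha,e,f,g,\beta)$ the words
$$
(as,r,r,ar,b),\qquad(a,r,s,r,b),\qquad(a,r,s,ar,b)
$$
respectively. Among the factors $\alpha w\beta$ of $W$ with $w\in\{e,f,g\}^*$, the number
$\zeta(W_1)$ counts those for which $w$ does not involve $g$, the number $\zeta(W_2)$ those
for which $w$ begins with $f$, and $\zeta(W_3)$ those with both properties. Hence
$\kappa(W)=\zeta(W_1)+\zeta(W_2)-\zeta(W_3)$. If $Q_p\in\VV$, then $\kappa$ modulo $p$
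satisfies (T1) as well as (T2) and (T3).
\end{proof}

\section{An identity satisfied by closed varieties}\label{s:identity}

Zigzags of length one already impose a strong restriction.

\begin{proposition}\label{identity}
Every closed variety satisfies \emph{(\ref{En})} for some $n$.
\end{proposition}

\begin{proof}
Let $\VV$ be closed. In its free semigroup on $x,u,y$, the element $xuy$ is the value of a
zigzag of length one over $\langle xu,u,uy\rangle$. So $\VV$ satisfies
\begin{equation}\label{blocks}
xuy=w(x,u,y),
\end{equation}
where $w$ is a product of \emph{blocks} $xu$, $u$ and $uy$. Such a $w$ cannot contain each of
$x,u,y$ exactly once. Substituting powers of one letter thus gives a non-trivial identity
in that letter, and $\VV$ satisfies $x^{2n}=x^n$ for some $n\geq2$. We obtain the other
identity in four steps.

\medskip\noindent
\emph{Step 1. Suppose that $\VV$ satisfies $xuy=W(x,u,y)$ with $W$ ending in $u$. If $e$ is an
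idempotent of $S\in\VV$ and $c\in S^1eS^1$, then $ce=c$.} For if $c=peq$ then
$c=(pe)e(eq)=W(pe,e,eq)\in S^1e$. The dual statement holds too.

\medskip\noindent
\emph{Step 2. Let $u\in S\in\VV$ and $e=u^n$. Then $xuy=xu^{n+1}y$ for all $x,y\in S$ with
$x\in eS$ or $y\in Se$.} By duality we need only consider $x\in eS$. We show that
$$
xu^jy=xeu^jy\qquad(x\in eS,\ y\in S)
$$
by downward induction on $j\geq1$. This is clear for $j\geq n$. For the inductive step put
$v=u^j$, so that we must compare $xvy=w(x,v,y)$ with $xevy=w(xe,v,y)$. If $w$ ends in $u$,
append $e$ to both products, which by Step 1 changes neither. Every block $xv$ is now followed
by an element of the form $ut$ with $t\in S$; here we use $x=ex$ and $n\geq2$. By induction
$xvut=xevut$. So we can insert $e$ after each $x$ in turn, and the two products are equal.

\medskip\noindent
\emph{Step 3. $\VV$ satisfies $xuy=W$ for some word $W(x,u,y)$ having $u^n$ as a factor.} If
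$w$ omits $y$, then $xuy=xuu^n$ by (\ref{blocks}), and dually if $w$ omits $x$. Suppose then
that $w$ involves both. We first find an identity $xuy=w'$ in which $w'$ has a factor $u^2$
with letters on both sides of it.

If some $x$ precedes some $y$ in $w$, then $w$ has a factor $xu^iy$ with $i\geq2$, and we take
$w'=w$. Otherwise $w$ begins and ends with $u$, and has a factor $yu^ix$ with $i\geq0$. Write
$w=ptq$, where $p,q$ are non-empty and $t$ is a letter, chosen from this $u^i$ if $i\geq1$.
By (\ref{blocks}), $\VV$ satisfies $w=w'$, where $w'=w(p,t,q)$. The word $w'$ has $qt^ip$ in
its interior. As $q$ ends with $u$ and $p$ begins with $u$, this contains $u^2$.

Now if $\VV$ satisfies $xuy=pu^jq$ for any non-empty words $p,q$, then it satisfies
$xuy=w'(p,u^j,q)$, which has $u^{2j}$ in its interior. Repeating this gives $W$.

\medskip\noindent
\emph{Step 4.} If $W$ ends in $u$ we may append $u^n$ to it by Step 1, and dually at the
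beginning. Now substitute $u^{n+1}$ for $u$. This does not affect the value of a run of at
least $n$ consecutive $u$'s. Every other occurrence of $u$ is interior to $W$ and has a factor
$u^n$ somewhere to its left or right, so Step 2 applies to it. Hence
$xuy=W(x,u,y)=W(x,u^{n+1},y)=xu^{n+1}y$.
\end{proof}

\section{The conditions are necessary}\label{s:necessity}

The four families are distinguished by the semigroup $P=\{\varepsilon,\nu,0\}$ and its dual.
Here $\varepsilon^2=\varepsilon$, $\varepsilon\nu=\nu$, and all other products are $0$. The
use of $P$ to detect a failure of complete regularity is familiar in the theory of varieties
(see \cite{GS}). We prove the version that we need.

\begin{lemma}\label{lemP}
If $\VV$ satisfies \emph{(\ref{En})} and $P\notin\VV$, then $\VV$ satisfies
$x^ny=(x^ny)^{n+1}$.
\end{lemma}

\begin{proof}
Otherwise some $S\in\VV$ has an idempotent $e$ and an element $c=ec$ outside $C$. Let $J$
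consist of the elements $c^{k+1}$ and $c^ke$ for $k\geq1$. Then
$\langle e,c\rangle=\{e,c\}\cup J$, and $J$ is an ideal of this semigroup. We have
$c^{k+1}=e\,c\,c^k=c^{n+k+1}$ and $c^ke=e\,\ov{c^k}\,e$, so $J\subset C$. Hence $c\notin J$,
and so $e\notin J$. As $e\neq c$, we get $\langle e,c\rangle/J\cong P$.
\end{proof}

If $P\in\VV$, and a letter occurs exactly once on one side of an identity of $\VV$, and does so
at the end, then the same is true on the other side. To see this, send that letter to $\nu$
and all others to $\varepsilon$. The dual statement holds for $P\op$.

\begin{lemma}\label{lemnil}
Let $\VV$ be a closed variety satisfying \emph{(\ref{En})} and containing $P\op$. Then
\begin{description}
\item[(i).] $L\notin\VV$;
\item[(ii).] if also $P\in\VV$, then \emph{(C1)} holds.
\end{description}
\end{lemma}

\begin{proof}
(i). Suppose that $L\in\VV$. For $w\in\{e,f,g,\beta\}^*$ let $\theta(\alpha w)$ be the image of
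the point $1$ under $w$, in the action of \S\ref{s:B}. Let $\theta=0$ on all other words. If
$\VV$ satisfies $\alpha w=W'$, then $W'=\alpha w'$ with $w'$ not involving $\alpha$, as
$P\op\in\VV$. The words $w,w'$ have the same first occurrences, as $L\in\VV$. This gives (T1).
The calculations of \S\ref{s:B} give (T2), and show that $\theta(\alpha f\beta)=5$ while
$\theta$ takes plain words into $\{0,3,4\}$. This contradicts Lemma \ref{test}.

(ii). Suppose that the identity (C1) fails in $S\in\VV$. Write $s\equiv t$ if $xsy=xty$ for all
$x,y\in S$. The quotient of $S$ by this congruence is completely regular, by (\ref{En}), and
its idempotents do not commute. As our hypotheses are self-dual, we may assume that it has
distinct $\mathscr L$-related idempotents, represented by $s,t\in S$.

Let $\theta=\kappa$ on the words $\alpha w\beta$ with $w\in\{e,f,g\}^*$, and $\theta=0$ on all
other words. Then (T2) and (T3) hold by \S\ref{s:Q}. If $\VV$ satisfies $\alpha w\beta=W'$, then
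$W'=\alpha w'\beta$ with $w'\in\{e,f,g\}^*$, as $P,P\op\in\VV$. The words $w,w'$ involve the
same letters, since $P$ contains a two-element semilattice. If exactly one of them began with
$f$, then sending $f$ to $s$ and $e,g$ to $t$ would give $s\equiv t$. So (T1) holds, again
contradicting Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $\VV$ be closed, so that (\ref{En}) holds by Proposition \ref{identity}. If $\VV$ contains
both $P$ and $P\op$, we have (C1). If it contains only $P\op$, then Lemmas \ref{lemP} and
\ref{lemnil} give (C2), and dually if it contains only $P$ we have (C3).

If it contains neither, then $xy^n$ and $y^nz$ always lie in $C$, by Lemma \ref{lemP} and its
dual. Hence so does $xyz=(xy^n)\bar y(y^nz)$. Propositions \ref{propB} and \ref{propQ} and
their duals now give (C4).
\end{proof}

\section{Varieties without $B$ or $Q_p$}\label{s:forbidden}

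Throughout this section $\VV$ satisfies (\ref{En}). In particular, every monoid in $\VV$ is
completely regular.

\begin{lemma}\label{noB}
Suppose that $B\notin\VV$, and let $M\in\VV$ be a monoid. If $e\gL f$ are idempotents of $M$,
then $ce\gL cf$ for all $c\in M$.
\end{lemma}

\begin{proof}
Suppose that $ce$ and $cf$ are not $\mathscr L$-related. Then $e\neq f$ and $\{1,e,f\}\cong L$.
We show that every identity $p=q$ of $\VV$ holds in $B$.

As $L\in\VV$, the words $p,q$ have the same first occurrences. Let $z$ be one of their letters,
and let $p_z,q_z$ be the suffixes following the last occurrence of $z$. We claim that $p_z,q_z$
also have the same first occurrences. If not, some substitution into $\{1,e,f\}$ gives them
different values. After multiplying both on the right by a suitable one of $e,f$, these values
become $e$ and $f$ in some order. Extend the substitution by sending $z$ to $c$ and any
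remaining letters to $1$. The identity then gives $sce=tcf$ for some
$s,t\in\langle1,c,e,f\rangle$. By (\ref{green}) we have $ce\gL sce=tcf\gL cf$, a contradiction.

Now take a substitution into $B$. If all letters are sent into $T$, then $p$ and $q$ have the
same value by \S\ref{s:B}. Otherwise let $z$ be the last letter in $p$ that is sent outside
$T$. It is sent to a constant map, so $p$ and $q$ have the same values as $zp_z$ and $zq_z$.
All the letters of $p_z$ are sent into $T$, so these values agree by the claim. Thus
$B\in\VV$, contrary to hypothesis.
\end{proof}

\begin{lemma}\label{noQ}
Suppose that $\VV$ contains no $Q_p$. Let $S\in\VV$, let $D$ be a component of $C(S)$, and let
$e\gL f$ be idempotents with $\sigma(e)\geq D$. Then for all $x,y,y'\in D$,
$$
xey=xfy\quad\Longrightarrow\quad xey'=xfy'.
$$
\end{lemma}

\begin{proof}
Suppose that $xey=xfy$ but $xey'\neq xfy'$. Let $o=(eyxe)^n$, an idempotent of $D$, and let
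$G=oDo$ be its $\mathscr H$-class. We have $eo=oe=of=o$. Since $o\in eyD$ and $fe=f$, we also
have $xeo=xfo$. Taking inverses in $G$, put
$$
a=(oxo)^{-1}x,\qquad b=ey'(oy'o)^{-1}.
$$
Then $oa=a$, $eb=bo=b$ and $ao=ob=o$. By (\ref{green}) we have $ae\gR o$ and $ae\gL xe\gL o$,
so $ae\in G$ and $ae=aeo=ao=o$. It follows that $afo=aeo=o$ and $ab=aeb=o$.

Let $\delta=afb\in G$. The elements $aeb$ and $afb$ are the images of $xey'$ and $xfy'$ under
$t\mapsto(oxo)^{-1}t(oy'o)^{-1}$. This map is injective on each $\mathscr H$-class of the
completely simple semigroup $D$, and $xey'$, $xfy'$ lie in the same $\mathscr H$-class. Hence
$\delta\neq o$. Choose a prime $p$ dividing the order of $\delta$, which is finite by
(\ref{En}).

For a word $W$ in the letters $a,r,s,b$ of \S\ref{s:Q}, let $\widehat W$ be its value in $S$
when these are sent to the elements $a,e,f,b$. We claim that
\begin{equation}\label{count}
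o\,\widehat W\,o=\delta^{\zeta(W)}.
\end{equation}
Insert $o$ before each $a$ and after each $b$. This splits the left side into factors
$owo$, $awo$, $owb$ and $awb$, where $w$ is a possibly empty product of $e$'s and $f$'s. A
non-empty such product is equal to its first factor. By the relations above, all these
factors equal $o$, except that $awb=\delta$ when $w$ begins with $f$. This proves
(\ref{count}).

Finally, the matrix of $W$ in $Q_p$ is determined by the numbers $\zeta(lWm)$ modulo $p$, for
$l\in\{1,a,as\}$ and $m\in\{1,b,sb\}$. Indeed, row $0$ of the three matrices $l$ runs through a
basis for the row vectors supported on $\{0,1,2\}$. Column $3$ of the three matrices $m$ runs
through a basis for the column vectors supported on $\{1,2,3\}$. The remaining entries, those
in row $3$ or column $0$, are the same throughout $Q_p$. By (\ref{count}), $\widehat W$
therefore determines the matrix of $W$. So $Q_p$ is a quotient of $\langle a,e,f,b\rangle$, a
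contradiction.
\end{proof}

\section{The conditions are sufficient}\label{s:sufficiency}

We have two ways of simplifying a zigzag. The first works along it from one end, and settles
(C2) and (C3). The second works from both ends at once, and settles (C1). For (C4) we need
both: the first finds the maximal subgroup containing the value, and the second locates the
value within it.

\subsection{From one end}

\begin{proposition}\label{oneend}
Let $S$ satisfy \emph{(\ref{En})} and $x^ny=(x^ny)^{n+1}$. Let $\sim$ be a right congruence on
$S$ such that $ce\sim cf$ whenever $c\in S$ and $e,f,h$ are idempotents with $e\gL f$, $he=e$
and $hf=f$. Then every $d\in\Dom(U,S)$ is $\sim$-related to an element of $U$.
\end{proposition}

\begin{proof}
We may assume that $d$ is the value of a zigzag (\ref{zigzag}). For $i=m,\ldots,1$ we find
$b_i\in U\cap C$ with
$$
d\sim x_ib_i,\qquad u_{2i-1}^nb_i=b_i,\qquad\sigma(b_i)\leq\sigma(y_i).
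$$
This suffices, for then $d\sim x_1b_1=u_0u_1^{2n-1}b_1\in U$.

To start, take $b_m=u_{2m-1}^nu_{2m}=\bar u_{2m-1}y_m$, which lies in $C$ by hypothesis. Given
$b_{i+1}$, put $c=\bar u_{2i}u_{2i+1}^{2n-1}b_{i+1}\in U\cap C$. Then
$$
x_{i+1}b_{i+1}=x_{i+1}u_{2i+1}\cdot u_{2i+1}^{2n-1}b_{i+1}=x_ic,
$$
and $\sigma(c)\leq\sigma(u_{2i}y_{i+1})=\sigma(u_{2i-1}y_i)$. By (\ref{green}), the idempotents
$$
e_1=c^n,\qquad e_2=(\bar u_{2i}\bar y_{i+1}c)^n,\qquad
e_3=(\bar u_{2i-1}\bar y_ic)^n,\qquad e_4=(\bar u_{2i-1}c)^n
$$
are all $\mathscr L$-related to $c$. The first two have $u_{2i}^n$ as a left identity, and the
last two have $u_{2i-1}^n$. Also $x_ie_2=x_ie_3$, since the barred factors in these products
are interior and $u_{2i}y_{i+1}=u_{2i-1}y_i$. Thus
$$
x_ie_1\sim x_ie_2=x_ie_3\sim x_ie_4.
$$
Multiplying on the right by $c$ gives $x_ic\sim x_ie_4c$, and $b_i=e_4c$ has the required
properties.
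\end{proof}

\subsection{From both ends}

A zigzag can be viewed as a chain of equalities in a tensor product \cite{Stenstrom}. Let $H$
be a semigroup acting on the right of a set $X$ and on the left of a set $Y$. Write $\approx$
for the equivalence relation on $X\times Y$ generated by $(\xi u,\eta)\approx(\xi,u\eta)$ for
$u\in H$.

\begin{proposition}\label{bothends}
Suppose that $H$ satisfies $x^{n+1}=x$, and that
\begin{description}
\item[(i).] $\mathscr L$-related idempotents with a common fixed point in $Y$ act identically
on $X$;
\item[(ii).] $\mathscr R$-related idempotents with a common fixed point in $X$ act identically
on $Y$.
\end{description}
If $(\xi,\eta)\approx(\xi',\eta')$, then this class contains a pair from
$\xi H^1\times H^1\eta'$.
\end{proposition}

\begin{proof}
Let $M=H^1$, and define two relations on $X\times Y$, for $s,t\in M$, by
$$
(\xi,s\eta)\to_1(\xi s,\eta)\ \text{ if }\eta\in Ms\eta,\qquad\quad
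(\xi t,\eta)\to_2(\xi,t\eta)\ \text{ if }\xi\in\xi tM.
$$
Both are reflexive, transitive and contained in $\approx$. Both take a pair $(\xi,\eta)$ into
$\xi M\times M\eta$. For all $u\in M$ we have
\begin{equation}\label{valley}
(\xi,u\eta)\to_1(\xi u,u^n\eta)\qquad\text{and}\qquad(\xi u,\eta)\to_2(\xi u,u^n\eta),
\end{equation}
so together they generate $\approx$. We show that any two arrows $\to_i$ and $\to_j$ with the
same source can be completed to a square, in which opposite sides have the same type.

Arrows of different types lead from a pair $(\xi t,s\eta)$ to $(\xi ts,\eta)$ and to
$(\xi,ts\eta)$. The square is completed by (\ref{valley}) with $u=ts$.

Next suppose that $(\xi,\eta)\to_1(\xi s_i,\eta_i)$ for $i=1,2$, so that $\eta=s_i\eta_i$ and
$\eta_i=p_i\eta$ for some $p_i\in M$. Then $c_i=s_ip_i$ fixes $\eta$, and
$(\xi s_i,\eta_i)\to_1(\xi c_i,\eta)$. The idempotents
$$
e=(c_1c_2)^n\qquad\text{and}\qquad f=(c_2c_1c_2)^n
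$$
are obtained from $c_1$ and $c_2$ respectively by right multiplication by elements fixing
$\eta$. Hence $(\xi c_1,\eta)\to_1(\xi e,\eta)$ and $(\xi c_2,\eta)\to_1(\xi f,\eta)$. Now
$e\gL f$ by (\ref{green}), so they are either both $1$ or both in $H$. They fix $\eta$, so
$\xi e=\xi f$ by (i). Transitivity completes the square. The case of two arrows $\to_2$ is dual.

Pasting these squares together, as in the Hindley--Rosen lemma \cite[\S3.3]{Barendregt}, any
two directed paths with the same source can be extended to a common endpoint. By induction on
the length of a chain joining them, any two $\approx$-related pairs have directed paths to a
common endpoint. For $(\xi,\eta)$ and $(\xi',\eta')$, this endpoint lies in
$\xi M\times M\eta'$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $S\in\VV$, and let $d$ be the value of a zigzag (\ref{zigzag}) over a subsemigroup $U$. We
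must show that $d\in U$. Observe first that if $e,f,h$ are as in Proposition \ref{oneend},
then $eh$ and $fh$ are $\mathscr L$-related idempotents of the monoid $hSh\in\VV$, with
$ehe=e$ and $fhe=f$.

Suppose that (C2) holds. Then $eh=fh$, since otherwise $\{h,eh,fh\}\cong L$. So $e=f$, and
Proposition \ref{oneend} applies with $\sim$ the relation of equality. The case (C3) is dual.

Suppose that (C4) holds. Then every product of three elements lies in $C$, and in particular
the identities in (C2) and (C3) hold. For $c\in S$, Lemma \ref{noB} applied to $hch\in hSh$
gives $hceh\gL hcfh$. Multiplying on the right by $e$ and using (\ref{green}), we get
$$
ce\gL hce\gL hcf\gL cf.
$$
So Proposition \ref{oneend} applies with $\sim$ equal to $\mathscr L$. Together with its dual,
it gives $u',u''\in U$ with $u'\gL d\gR u''$. These are multiples of $d\in S^3$, so they lie in
$C$, and hence in the component $D$ of $d$. Then $u''u'$ is in the $\mathscr H$-class of $d$.
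Thus $k=(u''u')^n$ is an idempotent in $U\cap D$ with $kdk=d$. Put
$S_0=\{s\in S\,|\,\sigma(s)\geq D\}$. This subsemigroup contains all the $u_i,x_i,y_i$, as each
is a factor of $d$, and we have $kS_0,S_0k\subset D$.

If instead (C1) holds, put $k=1\in S^1$ and $S_0=S$. We finish the cases (C1) and (C4)
together.

Let $H=U\cap C\cap S_0$. Let $X$ be the quotient of $kS_0$ in which $x,x'$ are identified when
$xy=x'y$ for all $y\in S_0k$. Define a quotient $Y$ of $S_0k$ dually. Then $H$ acts on the
right of $X$ and on the left of $Y$. Multiplication gives a map $X\times Y\to S$ that is
constant on $\approx$-classes.

We check hypothesis (i) of Proposition \ref{bothends}; (ii) is dual. Let $e\gL f$ be idempotents
of $H$ fixing the class of $y\in S_0k$, and let $x\in kS_0$ and $y'\in S_0k$. Under (C1) we have
$xey'=xefy'=xfey'=xfy'$. Under (C4) we have $xey=xy=xfy$, so that $xey'=xfy'$ by Lemma
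\ref{noQ}. In either case $xe=xf$ in $X$.

As interior factors can be barred, the zigzag gives the following chain in $X\times Y$:
\begin{align*}
(ku_0,\,y_1k)=(kx_1\bar u_1,\,y_1k)&\approx(kx_1,\,\bar u_1y_1k)=(kx_1,\,\bar u_2y_2k)\\
&\approx(kx_1\bar u_2,\,y_2k)=(kx_2\bar u_3,\,y_2k)\\
&\approx\cdots\approx(kx_m,\,\bar u_{2m-1}y_mk)=(kx_m,\,u_{2m}k).
\end{align*}
The product of each pair is $kdk=d$. By Proposition \ref{bothends} there are $s,t\in H^1$ with
$d=(ku_0s)(tu_{2m}k)$, and this is an element of $U$.
\end{proof}

\section{Complements}\label{s:complements}

\subsection{Bands}

A band is \emph{regular} if it satisfies $zxyz=zxzyz$.

\begin{corollary}\label{bands}
For a variety $\VV$ of bands, the following are equivalent:
\begin{description}
\item[(i).] $\VV$ is closed;
\item[(ii).] $\VV$ contains neither $B$ nor $B\op$;
\item[(iii).] every monoid in $\VV$ is a regular band.
\end{description}
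\end{corollary}

\begin{proof}
Proposition \ref{propB} and its dual show that (i) implies (ii). Assume (ii), and let $x,y,z$
lie in a monoid in $\VV$. As $yz\gL zyz$ and $zx\gR zxz$, Lemma \ref{noB} and its dual show that
$zxyz$ and $zxzyz$ are both $\mathscr L$- and $\mathscr R$-related. They are therefore equal,
giving (iii).

Assume (iii). Bands satisfy (\ref{En}) and the identity in (C4) with $n=1$. No $Q_p$ is a band,
since $asb$ is not idempotent. In the proof of sufficiency, the absence of $B$ and $B\op$ was
used only through the conclusion of Lemma \ref{noB} and its dual. This conclusion holds in a
regular band: if $e\gL f$ then $(ce)(cf)=c(ecfe)=c(ecefe)=ce$, and symmetrically
$(cf)(ce)=cf$. The dual holds too, so $\VV$ is closed.
\end{proof}

Condition (iii) is an identity, obtained by replacing each letter $t$ in $zxyz=zxzyz$ with
$hth$. So there is a largest closed variety of bands. Putting $y=1$ in the left seminormal law
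$zxy=zxyzy$ gives $zx=zxz$, so this variety contains the left seminormal bands. It therefore
contains their join with the right seminormal bands.

On the other hand, $B$ satisfies the right semiregular law $yxz=yxyzyxz$. The two sides have the
same first occurrences, and if any letter is sent to a constant map then both equal the constant
map $yxz$. Thus neither the left nor the right semiregular bands form a closed variety.

\subsection{Joins, short zigzags and an algorithm}

Outside the bands, closedness behaves less well.

\begin{corollary}
There are two closed varieties, each generated by a semigroup of order three, whose join is not
closed.
\end{corollary}

\begin{proof}
Both $L$ and $P\op$ satisfy (\ref{En}) with $n=2$. The variety generated by $P\op$ satisfies
(C1). The variety generated by $L$ satisfies (C3), since its identity $xyx=xy$ fails in $L\op$.
The join is not closed, by Lemma \ref{lemnil}.
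\end{proof}

The proof of necessity used closedness only through Proposition \ref{identity} and Lemma
\ref{test}, and hence only through zigzags of lengths one and two. This gives:

\begin{corollary}
A variety is closed if and only if, in each of its members, every zigzag of length at most two
over a subsemigroup has its value in that subsemigroup.
\end{corollary}

\begin{corollary}
There is an algorithm to decide whether a finite semigroup $S$ generates a closed variety.
\end{corollary}

\begin{proof}
Choose $n$ so that $S$ satisfies $x^{2n}=x^n$. The operations $x^n$ and $x^{n+1}$ do not depend
on this choice, so neither do the conditions of Theorem \ref{main}. The identities can be
checked in $S$. If $Q_p$ or its dual lies in the variety, then $(asb)^{2n}=(asb)^n$ in $Q_p$,
and so $p$ divides $n$. Thus only finitely many finite semigroups need to be tested for
membership. Such a semigroup, of order $N$ say, lies in the variety if and only if it is a
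quotient of the free member of rank $N$. This free member is finite and computable, being the
subsemigroup of $S^{S^N}$ generated by the projections.
\end{proof}

\end{document}
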